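\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Cosets of monodromies and double stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Detcherry and Kalfagianni: for any closed
orientable $3$-manifold $M$ and all large $g$, the monodromies of open books of
$M$ contain abelian and free cosets of $\Mod(\Sigma_{g,1})$, with the abelian
cosets made of pseudo-Anosov classes. The main step is that two stabilizations,
fixed in advance, turn every mapping class of a surface of positive genus with
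three boundary components into a pseudo-Anosov one. This is proved with the
basic inequality for intersection numbers under Dehn twists. The argument also
raises the rank of the abelian cosets from $\lfloor g/2\rfloor$ to $g-O(1)$, and
makes every element of the free cosets pseudo-Anosov.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Open book decompositions exist in all closed orientable $3$-manifolds, by a
theorem of Alexander \cite{Alexander}. The binding can be taken connected
\cite{Myers} and the monodromy pseudo-Anosov \cite{Soma}. Colin and Honda
\cite{CH} showed that both properties can be reached from any given open book by
positive stabilizations.

Write $\Sigma_{g,n}$ for the compact oriented surface of genus $g$ with $n$
boundary components, and $\Mod(\Sigma)$ for the mapping class group of a surface
$\Sigma$ relative to its boundary. Following Detcherry and Kalfagianni
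\cite{DK}, we call a coset $fH\subset\Mod(\Sigma)$ a \emph{rank $k$ abelian
coset} when $H$ is abelian of rank $k$, and a \emph{free coset} when $H$ is a
non-abelian free group. They used such cosets to measure how many open books a
single manifold has, and proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{DK}}]\label{thm:coset}
Every closed orientable $3$-manifold $M$ has an integer $g_1=g_1(M)>0$ such that
the following hold whenever $g\geqslant g_1$.
\begin{enumerate}
\item $\Mod(\Sigma_{g,1})$ has a rank $\lfloor g/2\rfloor$ abelian coset, each
element of which is pseudo-Anosov and is the monodromy of an open book
decomposition of $M$.
\item $\Mod(\Sigma_{g+4,1})$ has a free coset, each element of which is the
monodromy of a fibered knot in $M$, and infinitely many elements of which are
pseudo-Anosov.
\end{enumerate}
\end{theorem}

The proof in \cite{DK}, which is the only one we know, starts from a
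pseudo-Anosov open book. It stabilizes many times, and uses distances in the
curve complex and the argument of \cite{CH} to remain pseudo-Anosov at each step.
It then performs Stallings twists, and controls their effect by hyperbolization
and hyperbolic Dehn filling, extending work of Long and Morton \cite{LM} and
Fathi \cite{Fathi}.

In this article we give a proof that needs none of these tools, and that treats
the abelian and the free case together. We obtain Theorem \ref{thm:coset} from
the following stronger statement.

\begin{theorem}\label{thm:planar}
Suppose that $M$ has an open book decomposition with page $\Sigma_{g_0,1}$, where
$g_0\geqslant1$. Let $k\geqslant2$ and $g\geqslant g_0+2k$. Then there are a
class $\phi\in\Mod(\Sigma_{g,1})$ and a subsurface $S\cong\Sigma_{0,k+1}$ of
$\Sigma_{g,1}$ such that $\Mod(S)$ injects into $\Mod(\Sigma_{g,1})$, and every
element of the coset $\phi\,\Mod(S)$ is a pseudo-Anosov monodromy of an open book
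decomposition of $M$.
\end{theorem}

The idea is to build the coset first, ignoring Nielsen--Thurston types, and to
make all of it pseudo-Anosov at the very end. For the first step, we observe that
a disk in a page can be traded for a pair of pants carrying two opposite boundary
twists. For the second, we find two stabilizations that produce a pseudo-Anosov
class from \emph{every} monodromy on the given page (Theorem \ref{thm:double}).
As they do not depend on the monodromy, they take cosets to cosets.

Both steps have antecedents. The pair of pants is the basic example of a surface
carrying a Stallings twist \cite{Stallings}, and band sums of the cores of two
opposite Hopf bands are also the source of the twists in \cite{DK}. The closest
result to Theorem \ref{thm:double} is that of Colin and Honda \cite{CH}. From
them we take the idea of stabilizing along complicated arcs, and of comparing how
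a curve meets the stabilizing curve and the new band. Their arcs are chosen in
terms of the monodromy, by means of the curve complex. Excluding periodic curves
with the inequality of Lemma \ref{lem:twist}, together with bounds in terms of
filling curves, is a known technique; see Hamidi-Tehrani \cite{HT}.

\subsection{Quantum topology applications}
The conjecture of Andersen, Masbaum and Ueno \cite{AMU} predicts that a mapping
class with a pseudo-Anosov part has infinite order in the
$\mathrm{SO}(3)$-quantum representation of level $r$, for all large odd $r$ and
suitable boundary colors. A $3$-manifold is \emph{q-hyperbolic} if its
Turaev--Viro invariants $TV_r$ satisfy $\liminf\frac1r\log TV_r>0$ along odd $r$.
Link complements in q-hyperbolic manifolds are q-hyperbolic
\cite[Corollary 5.3]{DKvol}, and a pseudo-Anosov class with q-hyperbolic mapping
torus satisfies the conjecture \cite[Theorem 1.2]{DKamu}. So the application made
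in \cite{DK} extends to our larger cosets.

\begin{corollary}
If $M$ is q-hyperbolic, then the AMU conjecture holds for all the elements of the
coset $\phi\,\Mod(S)$ of Theorem \ref{thm:planar}.
\end{corollary}

\subsection{Organization}
Section \ref{sec:prelim} states the standard facts that we use. In Section
\ref{sec:double} we construct the two stabilizations. In Section \ref{sec:cosets}
we construct the cosets and prove Theorems \ref{thm:planar} and \ref{thm:coset}.

\section{Preliminaries}\label{sec:prelim}

Surfaces are compact, connected and oriented. A \emph{curve} is a simple closed
curve that is not null-homotopic, usually taken up to isotopy. It is
\emph{essential} if it is not parallel to the boundary. We write $\tau_c$ for the
positive Dehn twist about $c$. Mapping classes are composed from right to left,
and are extended from subsurfaces by the identity.

\subsection{Open book decompositions and stabilizations}
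For $f\in\Mod(\Sigma)$, let $M(\Sigma,f)$ be the closed manifold obtained from
the mapping torus of $f$ by filling each boundary torus so that the circles
$\{x\}\times S^1$, $x\in\partial\Sigma$, bound disks. Thus $f$ is the monodromy
of an open book decomposition of $M$ exactly when $M(\Sigma,f)\cong M$. If
$\partial\Sigma$ is connected, the binding is a fibered knot.

\begin{definition}
Let $\Sigma'$ be obtained by attaching a band $B$ to $\Sigma$. A
\emph{stabilizing curve} for $B$ is the union of the core of $B$ and a properly
embedded arc in $\Sigma$. If $a$ is such a curve, $(\Sigma',\tau_af)$ is a
\emph{stabilization} of $(\Sigma,f)$.
\end{definition}

\begin{lemma}[\cite{Stallings}; see also {\cite[Section 2]{Etnyre}}]\label{lem:stab}
For every $f\in\Mod(\Sigma)$ we have $M(\Sigma',\tau_af)\cong M(\Sigma,f)$.
\end{lemma}

A band turns $\Sigma_{g,n}$ into $\Sigma_{g+1,n-1}$ if it joins two different
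boundary components, and into $\Sigma_{g,n+1}$ otherwise. Hence, by Alexander's
theorem, every $M$ has an open book with page $\Sigma_{g_0,1}$ for some
$g_0\geqslant1$, and it then has one with page $\Sigma_{g,1}$ for each
$g\geqslant g_0$.

\subsection{Intersection numbers}
We write $i(\cdot,\cdot)$ for the geometric intersection number, extended
additively to multicurves. We use two facts about a surface of negative Euler
characteristic. First, by the Nielsen--Thurston classification, a mapping class
is pseudo-Anosov if and only if no essential curve has a finite orbit under it
\cite[Chapter 13]{FM}. Second, if the genus is positive, there is a \emph{filling
pair}: two curves in minimal position whose complementary regions are disks and
collars of boundary components \cite[Proposition 3.5]{FM}.

\begin{lemma}[\cite{FLP}; see {\cite[Proposition 3.4]{FM}}]\label{lem:twist}
For all curves $c,x,y$ and all $n\in\Z$,
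\[
|n|\,i(x,c)\,i(y,c)\leqslant i(\tau_c^n(x),y)+i(x,y).
\]
\end{lemma}

\begin{lemma}\label{lem:graph}
Let $U$ and $V$ be multicurves in minimal position. Any curve $y$ can be isotoped
to meet $U\cup V$ in exactly $i(y,U)+i(y,V)$ points. Consequently, if a curve $w$
is homotopic to a loop in the graph $U\cup V$ that covers each edge at most $m$
times, then
\[
i(y,w)\leqslant m\,\big(i(y,U)+i(y,V)\big).
\]
\end{lemma}

\begin{proof}
Put $y$ in general position. If it forms a bigon with $U$ or with $V$, take an
innermost one, say with $U$. Since $U$ and $V$ form no bigon, each arc of $V$ in
it joins its two sides. Pushing $y$ across it therefore lowers $|y\cap U|$ and
preserves $|y\cap V|$. When no bigon is left, the bigon criterion gives the first
statement. For the second, count the crossings of $y$ with the loop.
\end{proof}

\subsection{Abelian and free subgroups}
The following facts can be found in \cite[Sections 3.5 and 3.6]{FM}.
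\begin{enumerate}
\item[(A)] The twists about disjoint, pairwise non-isotopic curves are a basis of
a free abelian group.
\item[(B)] If $i(a,b)\geqslant2$, then $\langle\tau_a,\tau_b\rangle$ is free of
rank two (see also \cite{HT}).
\item[(C)] If a subsurface $S$ of the interior of $\Sigma$ and all its
complementary components have negative Euler characteristic, then
$\Mod(S)\to\Mod(\Sigma)$ is injective.
\end{enumerate}

\section{Double stabilization and pseudo-Anosov cosets}\label{sec:double}

Throughout this section $X=\Sigma_{g-2,3}$ with $g\geqslant3$, and
$\partial_0,\partial_1,\partial_2$ are its boundary components. For $j=1,2$
attach a band $B_j$ joining $\partial_0$ to $\partial_j$. The result is
$\Sigma=X\cup B_1\cup B_2\cong\Sigma_{g,1}$. A stabilizing curve for $B_j$ will
always be one that lies in $X\cup B_j$.

\begin{theorem}\label{thm:double}
There are stabilizing curves $a_1$ for $B_1$ and $a_2$ for $B_2$ such that
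$\tau_{a_2}\tau_{a_1}f\in\Mod(\Sigma)$ is pseudo-Anosov for every $f\in\Mod(X)$.
\end{theorem}

Let $e_0,e_1,e_2$ be curves in the interior of $X$ parallel to
$\partial_0,\partial_1,\partial_2$. They are fixed by $\Mod(X)$. A stabilizing
curve for $B_j$ crosses each of $e_0$ and $e_j$ once, and misses $e_{3-j}$. The
theorem is the combination of Lemmas \ref{lem:criterion} and \ref{lem:curves}
below.

\subsection{A criterion that does not involve the monodromy}

\begin{lemma}\label{lem:criterion}
Let $a_1,a_2$ be stabilizing curves for $B_1,B_2$, and suppose that
\begin{equation}\label{eq:star}
i(y,a_1)+i(y,a_2)>2\,i(y,e_1)+2\,i(y,e_2)
\end{equation}
for every essential curve $y$ in $\Sigma$. Then $\tau_{a_2}\tau_{a_1}f$ is
pseudo-Anosov for every $f\in\Mod(X)$.
\end{lemma}

\begin{proof}
We work with the conjugate $\psi=\tau_{a_1}f\tau_{a_2}$. Let $y$ be any curve.
Recall that $i(a_j,e_j)=1$, that $f\tau_{a_2}$ fixes $e_1$, and that
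$\tau_{a_1}f$ fixes $e_2$. So Lemma \ref{lem:twist}, with $n=\pm1$, gives
\begin{align*}
i(\psi y,a_1)&\leqslant i(\tau_{a_1}^{-1}\psi y,e_1)+i(\psi y,e_1)
 =i(y,e_1)+i(\psi y,e_1),\\
i(y,a_2)&\leqslant i(\tau_{a_2}y,e_2)+i(y,e_2)
 =i(\psi y,e_2)+i(y,e_2).
\end{align*}
Suppose that $\psi$ has a finite orbit $O$ of essential curves. As $\psi$
permutes $O$, summing both inequalities over $y\in O$ yields
\[
\sum_{y\in O}\big(i(y,a_1)+i(y,a_2)\big)\leqslant
2\sum_{y\in O}\big(i(y,e_1)+i(y,e_2)\big).
\]
This contradicts \eqref{eq:star}. Hence $\psi$ is pseudo-Anosov.
\end{proof}

\subsection{Choosing the stabilizing curves}
To achieve \eqref{eq:star} we wind the two stabilizing curves around a filling
pair of $X$.

\begin{lemma}\label{lem:curves}
There are stabilizing curves $a_1,a_2$ for $B_1,B_2$ such that \eqref{eq:star}
holds for every essential curve $y$ in $\Sigma$.
\end{lemma}

\begin{proof}
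Let $u_1,u_2$ be a filling pair of $X$. Attaching bands creates no bigons, so
curves of $X$ have the same intersection numbers in $X$ and in $\Sigma$. For a
curve $y$ in $\Sigma$, put
\[
\ell(y)=i(y,u_1)+i(y,u_2).
\]

Given a stabilizing curve $b$ for $B_j$, let $\hat b\subset X$ be the band sum of
$e_0$ and $e_j$ along the arc of $b$ that joins them in $X$. The assignment
$b\mapsto\hat b$ commutes with the action of $\Mod(X)$. Lemma \ref{lem:graph},
with $U=b$, $V=e_0\cup e_j$ and $m=2$, shows that
\begin{equation}\label{eq:hat}
i(y,\hat b)\leqslant2\,i(y,b)+2\,i(y,e_0)+2\,i(y,e_j).
\end{equation}
The curve $\hat b$ has a pair of pants on one side and positive genus on the
other. So it is essential in $X$, and $\ell(\hat b)>0$.

Choose stabilizing curves $b_j$ for $B_j$ with $i(\hat b_j,u_j)>0$. This is
possible: if a first choice has $i(\hat b_j,u_j)=0$, then
$i(\hat b_j,u_{3-j})>0$, and by Lemma \ref{lem:twist} the curve
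$\tau_{u_{3-j}}(b_j)$ will do.

Every loop in $X$ is homotopic into the graph $u_1\cup u_2$. By Lemma
\ref{lem:graph} there is thus an integer $C\geqslant1$ such that, for all curves
$y$ in $\Sigma$,
\begin{equation}\label{eq:C}
i(y,w)\leqslant C\ell(y)\qquad\text{for }w\in\{e_0,e_1,e_2,\hat b_1,\hat b_2\}.
\end{equation}
Let $n=20C$ and define $a_j=\tau_{u_j}^n(b_j)$. This is a stabilizing curve for
$B_j$, and $\hat a_j=\tau_{u_j}^n(\hat b_j)$. Let $y$ be an essential curve in
$\Sigma$.

\medskip
\noindent\emph{Case 1: $\ell(y)>0$.} Using Lemma \ref{lem:twist}, then
\eqref{eq:hat} and \eqref{eq:C}, we get
\[
n\,i(y,u_j)\leqslant i(y,\hat a_j)+i(y,\hat b_j)\leqslant2\,i(y,a_j)+5C\ell(y).
\]
Adding these inequalities for $j=1,2$, and using \eqref{eq:C} once more, gives
\[
i(y,a_1)+i(y,a_2)\geqslant5C\ell(y)>4C\ell(y)\geqslant2\,i(y,e_1)+2\,i(y,e_2).
\]

\medskip
\noindent\emph{Case 2: $\ell(y)=0$.} The right side of \eqref{eq:star} vanishes
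by \eqref{eq:C}, so we only need $y$ to meet $a_1$ or $a_2$. By Lemma
\ref{lem:graph} we can isotope $y$ off $u_1\cup u_2$. It is then isotopic into
the union $Y$ of the two bands and the three collars between $e_j$ and
$\partial_j$. This is a four-holed sphere bounded by $e_0,e_1,e_2$ and
$\partial\Sigma$. If $e_0,e_1,e_2$ were on the same side of $y$ in $Y$, then $y$
would be null-homotopic or parallel to $\partial\Sigma$. So $y$ separates $e_0$
from $e_j$ in $Y$, for $j=1$ or $j=2$. But $a_j\cap Y$ is an arc from $e_0$ to
$e_j$. Hence $y$ crosses $a_j$ an odd number of times, and $i(y,a_j)>0$.
\end{proof}

\section{Abelian and free cosets from 3-manifolds}\label{sec:cosets}

\subsection{Trading disks for pairs of pants}
Let $P$ be a pair of pants with boundary components $c,d,d'$. Let
$\theta=\tau_d\tau_{d'}^{-1}$, represented by a map that is the identity near
$c$. Let $W$ be the mapping torus of $\theta$, with the tori over $d$ and $d'$
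filled as in an open book. Its boundary is $c\times S^1$.

\begin{lemma}\label{lem:pants}
If $D$ is a disk with $\partial D=c$, then the identity of $c\times S^1$ extends
to a homeomorphism $W\to D\times S^1$.
\end{lemma}

\begin{proof}
Orient $c,d,d'$ as the boundary of $P$. We can undo $\theta$ by an isotopy, fixed
near $c$, that rotates $d$ and $d'$ once in opposite senses. This identifies $W$
with the filling of $P\times S^1$ along the slopes $t+d$ and $t-d'$, where $t$ is
the suitably oriented circle factor. Each of these slopes meets $t$ once, so the
circle fibration of $P\times S^1$ extends to $W$ without singular fibers. Thus
$W$ is a circle bundle over a disk, that is, a solid torus. In $H_1(W)$ we have
$c=-d-d'=t-t=0$. So $c$ is a meridian of $W$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:holes}
Let $(\Sigma_0,f_0)$ be an open book decomposition of $M$ with
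$\Sigma_0=\Sigma_{p,1}$ and $p\geqslant1$, and let $k\geqslant2$. Then
$\Sigma_1=\Sigma_{p,2k+1}$ has a mapping class $f_1$ and an interior subsurface
$S\cong\Sigma_{0,k+1}$ such that
\begin{enumerate}
\item $M(\Sigma_1,f_1h)\cong M$ for every $h\in\Mod(S)$; and
\item each complementary component of $S$ has negative Euler characteristic.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $f_0$ is the identity on a disk $\Delta$ in the interior of
$\Sigma_0$. Take disjoint disks $D_1,\dots,D_k$ in the interior of $\Delta$, and
let $S$ be $\Delta$ with their interiors removed. Form $\Sigma_1$ by replacing
each $D_j$ with a copy $P_j$ of $P$, glued along $c$. Let $f_1$ be $\theta$ on
each $P_j$ and $f_0$ elsewhere. The complementary components of $S$ are the $P_j$
and a copy of $\Sigma_{p,2}$, which gives (2).

Represent $h\in\Mod(S)$ by a homeomorphism that is the identity on $\partial S$.
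Then $f_1h$ restricts to $\theta$ on each $P_j$, so the $P_j$ sweep out $k$
copies of $W$ in $M(\Sigma_1,f_1h)$. By Lemma \ref{lem:pants} we can replace them
with the solid tori $D_j\times S^1$ without changing the manifold. Therefore
\[
M(\Sigma_1,f_1h)\cong M(\Sigma_0,f_0\bar h),
\]
where $\bar h$ extends $h$ to $\Sigma_0$ by the identity. Since $\bar h$ is
supported in the disk $\Delta$, it is trivial in $\Mod(\Sigma_0)$. This gives
(1).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Since $g-2k\geqslant g_0$, the manifold $M$ has an open book with page
$\Sigma_{g-2k,1}$. Let $\Sigma_1=\Sigma_{g-2k,2k+1}$, $f_1$ and $S$ be given by
Proposition \ref{prop:holes}. Attach $2k-2$ bands to $\Sigma_1$ in succession,
each joining two different boundary components, and choose any stabilizing curve
for each. We obtain the surface $X=\Sigma_{g-2,3}$. Let $Q\in\Mod(X)$ be the
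product of the twists about these curves, in the order of stabilization from
right to left.

Now take $\Sigma\cong\Sigma_{g,1}$ and $a_1,a_2$ from Theorem \ref{thm:double},
and set
\[
\phi=\tau_{a_2}\tau_{a_1}Qf_1.
\]
Let $h\in\Mod(S)$. The open book $(\Sigma,\phi h)$ is an iterated stabilization
of $(\Sigma_1,f_1h)$, so $M(\Sigma,\phi h)\cong M$ by Lemma \ref{lem:stab} and
Proposition \ref{prop:holes}. Moreover $Qf_1h\in\Mod(X)$, so $\phi h$ is
pseudo-Anosov by Theorem \ref{thm:double}. Finally, the complementary components
of $S$ still have negative Euler characteristic after bands are attached to them.
So $\Mod(S)$ injects into $\Mod(\Sigma)$, by (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coset}]
Choose $g_0\geqslant1$ such that $M$ has an open book with page $\Sigma_{g_0,1}$,
and put $g_1=2g_0+5$. For $g\geqslant g_1$, apply Theorem \ref{thm:planar} with
$k=\lfloor(g-g_0)/2\rfloor\geqslant3$. Draw $S$ as a disk with $k$ holes in a
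row.

The $k$ curves around single holes, and the $k-1$ round curves around the first
$j$ holes for $2\leqslant j\leqslant k$, are disjoint and pairwise non-isotopic.
By (A) their twists are a basis of a free abelian subgroup of $\Mod(S)$ of rank
\[
2k-1\geqslant g-g_0-2\geqslant g/2.
\]
If $H$ is generated by $\lfloor g/2\rfloor$ of these twists, then $\phi H$ is the
coset required in (1).

The round curves around holes $1,2$ and around holes $2,3$ have intersection
number two. By (B) their twists generate a free group $F<\Mod(S)$ of rank two.
The coset $\phi F$ is infinite, and all its elements are pseudo-Anosov
monodromies of fibered knots in $M$. This holds in every genus at least $g_1$, in
particular in genus $g+4$, which proves (2).
\end{proof}

\begin{remark}
The groups $H$ and $F$ are generated by Dehn twists, so $\phi H$ and $\phi F$ are
\emph{elementary} cosets in the terminology of \cite{DK}. The further conclusion
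drawn there for such cosets, that they contain infinitely many pairwise
independent classes \cite[Corollary 3.7]{DK}, therefore applies to ours as well.
It is not part of Theorem \ref{thm:coset} and was not used above.
\end{remark}

\end{document}
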